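\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3.5cm,right=3.5cm,top=3.5cm,bottom=3.5cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremM}{Mergelyan's theorem}
\newtheorem*{theoremK}{Kronecker--Weyl theorem}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\veps}{\varepsilon}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\HH}{\mathcal H}
\newcommand{\ldens}{\underline{\mathrm{dens}}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A short proof of universality]{A short proof of universality for general Dirichlet series}
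\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Bayart and Kouroupis on the strong universality of convergent general Dirichlet series. It rests on Abel's inequality, Lagrange interpolation and a minimization over a finite torus. The proof shows that the separation condition on the frequency can be removed, and that the coefficients need only be controlled on intervals of fixed length.
\end{abstract}

\maketitle

\section{Introduction}

Voronin \cite{Voronin} discovered in 1975 that the vertical translates of the Riemann zeta function approximate every zero-free holomorphic function on suitable compact subsets of the strip $\{1/2<\re s<1\}$. We refer to \cite{Matsumoto} for the history of the subject. This note is about the same phenomenon for general Dirichlet series
\[
D(s)=\sum_{n\geq1}a_ne^{-\lambda_ns}.
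\]
Here $a_n\in\CC$, and $(\lambda_n)$ is a \emph{frequency}: $0\leq\lambda_1<\lambda_2<\cdots$ and $\lambda_n\to+\infty$. We write $\sigma_c$ and $\sigma_a$ for the abscissas of convergence and of absolute convergence of $D$, and we always suppose that $\sigma_a$ is finite.

The series $D$ is called \textbf{strongly universal} in a vertical strip $\Omega\subset\{\re s>\sigma_c\}$ if
\[
\ldens\Big\{\tau\geq0:\ \sup_{s\in K}|D(s+i\tau)-f(s)|<\veps\Big\}>0
\]
whenever $\veps>0$, the set $K\subset\Omega$ is compact with connected complement, and $f$ is continuous on $K$ and holomorphic in its interior. The lower density of $A\subset[0,+\infty)$ is $\ldens(A)=\liminf_{T\to+\infty}T^{-1}\operatorname{meas}(A\cap[0,T])$.

Sufficient conditions for strong universality were found by Laurin\v{c}ikas, Schwarz and Steuding \cite{LSS} and by Bayart \cite{Bayart}. Bayart and Kouroupis then proved the following result \cite[Theorem~1.1]{BK}. In it, (WLC) is a separation condition on the frequency, whose definition \cite[Section~3.1]{BK} we shall not need.

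\begin{theoremA}
Suppose that $(\lambda_n)$ is $\QQ$-linearly independent and satisfies \textup{(WLC)}. Suppose also that for every $\alpha,\beta>0$ there is $C>0$ such that
\begin{equation}\label{eq:old}
\sum_{\lambda_n\in[x,x+\alpha/x^2]}|a_n|\geq Ce^{(\sigma_a-\beta)x}\qquad\text{for all large }x.
\end{equation}
Then $D$ is strongly universal in $\{(\sigma_c+\sigma_a)/2<\re s<\sigma_a\}$.
\end{theoremA}

Their proof has two parts. The first is a uniform version, under (WLC), of Landau's mean square theorem \cite[Satz~37]{Landau}. It goes through a uniform formula for the coefficients, a bound for the order of $D$ and a shift of contour. The second is a criterion from \cite{Bayart}. That criterion depends on a limit theorem for measures on a space of holomorphic functions \cite{Duy}, on the description of the support of a random series, on a denseness theorem of Pechersky--Bagchi type \cite[Theorem~6.3.10]{Laurincikas}, and on two results on functions of exponential type, one of them proved with Markov's inequality.

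We use none of these results, and we obtain a stronger statement.

\begin{theorem}\label{thm:main}
Suppose that $(\lambda_n)$ is $\QQ$-linearly independent and that, for every $h>0$ and every $\theta<\sigma_a$,
\begin{equation}\label{eq:new}
\lim_{x\to+\infty}e^{-\theta x}\sum_{\lambda_n\in[x,x+h]}|a_n|=+\infty.
\end{equation}
Then $D$ is strongly universal in $\{(\sigma_c+\sigma_a)/2<\re s<\sigma_a\}$.
\end{theorem}

Theorem \ref{thm:main} contains Theorem A. Indeed, $[x,x+1/x^2]\subset[x,x+h]$ for large $x$, so \eqref{eq:old} with $\alpha=1$ and $0<\beta<\sigma_a-\theta$ gives \eqref{eq:new}.

The general plan is that of Voronin and Bagchi \cite{Bagchi}: approximate $D$ in the mean by its partial sums, approximate $f$ by partial sums twisted with unimodular coefficients, and apply the Kronecker--Weyl theorem. The simplification lies in three steps. First, averaging against the Poisson kernel produces monotone weights, so that a single use of Abel's inequality controls the mean square of the tails of $D$, for any frequency. Second, Lagrange interpolation replaces the theory of functions of exponential type. Third, we take the twist which is closest to $f$ in a Hilbert norm. Its minimality alone forces weak convergence to $f$, and for holomorphic functions this is enough. The antecedents of each step are indicated where it is carried out.

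\subsection*{Organisation of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} lists the classical facts that we use.
\item Section \ref{sec:landau} contains the mean square estimate.
\item Section \ref{sec:twist} treats approximation by twisted partial sums.
\item Section \ref{sec:proof} completes the proof of Theorem \ref{thm:main}.
\item Section \ref{sec:examples} illustrates condition \eqref{eq:new}.
\end{itemize}

\subsection*{Notation}
We put $u_n(s)=a_ne^{-\lambda_ns}$, $D_N=u_1+\dots+u_N$ and $\|g\|_K=\sup_K|g|$. The unit circle is $\TT$, and each torus $\TT^N$ carries its Haar probability measure. Inner products are linear in the first variable.

\section{Preliminaries}\label{sec:prelim}

\subsection{Convergence of Dirichlet series}
The series $D$ converges uniformly on compact subsets of $\{\re s>\sigma_c\}$; see \cite[Chapter~II]{HR}. We also recall Abel's inequality: if $w_p\geq\dots\geq w_q\geq0$ and $|c_p+\dots+c_k|\leq B$ for $p\leq k\leq q$, then $|c_pw_p+\dots+c_qw_q|\leq Bw_p$.

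\subsection{Two classical theorems}
Apart from basic real and complex analysis, the proof uses only the two results below; see \cite[Theorem~20.5]{Rudin} and \cite[Appendix]{KV}.

\begin{theoremM}
If $K\subset\CC$ is compact with connected complement, then every function continuous on $K$ and holomorphic in its interior is a uniform limit of polynomials on $K$.
\end{theoremM}

\begin{theoremK}
If $\lambda_1,\dots,\lambda_M$ are $\QQ$-linearly independent and $W\subset\TT^M$ is open, then the lower density of $\{\tau\geq0:\ (e^{-i\lambda_n\tau})_{n\leq M}\in W\}$ is at least the measure of $W$.
\end{theoremK}

\subsection{A Hilbert space}\label{sec:hilbert}
Consider a rectangle
\[
R=\{\sigma_0<\re s<\sigma_1,\ |\im s|<t_0\},\qquad\frac{\sigma_c+\sigma_a}2<\sigma_0<\sigma_1<\sigma_a,
\]
with area measure $dA$. Let $\|\cdot\|$ be the norm of $L^2(R,dA)$, and let $\HH$ be the closure of the polynomials in this space. It contains all entire functions. For each compact $K\subset R$, the mean value property gives a constant $C_K$ such that
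\begin{equation}\label{eq:bergman}
\|g\|_K\leq C_K\|g\|\qquad\text{for all $g$ holomorphic in $R$}.
\end{equation}
Hence the elements of $\HH$ are holomorphic in $R$. Moreover, a weakly convergent sequence in $\HH$ converges uniformly on $K$. Indeed, by \eqref{eq:bergman} it is locally bounded and pointwise convergent, so Vitali's theorem applies.

\section{Landau's theorem without separation}\label{sec:landau}

Nothing is assumed about the frequency in this section.

\begin{proposition}\label{prop:tail}
Let $X$ be a compact subset of $\{\re s>(\sigma_c+\sigma_a)/2\}$. There is a summable sequence $(\kappa_n)$ such that, for all $s\in X$, all $n,N\geq1$ and all $T>0$,
\[
|u_n(s)|^2\leq\kappa_n\qquad\text{and}\qquad\frac1T\int_{-T}^T|(D-D_N)(s+i\tau)|^2\,d\tau\leq4\pi\sum_{m>N}\kappa_m.
\]
\end{proposition}

\begin{proof}
Let $\sigma=\min_{s\in X}\re s$. Since $2\sigma>\sigma_c+\sigma_a$ and $\sigma>\sigma_c$, there is $\delta>0$ with $\sigma-\delta>\sigma_c$ and $\sigma+\delta>\sigma_a$. The series $D$ converges uniformly on $X-\delta$, so there is $B$ such that
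\[
\Big|\sum_{n=p}^qu_n(s)e^{\delta\lambda_n}\Big|\leq B\qquad(s\in X,\ p\leq q).
\]
Put $\kappa_m=B|a_m|e^{-(\sigma+\delta)\lambda_m}$, a summable sequence. Abel's inequality with the decreasing weights $w_n=e^{-\delta\lambda_n-T(\lambda_n-\lambda_m)}$ gives, for $s\in X$ and $m\leq M$,
\begin{equation}\label{eq:abel}
|u_m(s)|\,\Big|\sum_{n=m}^Mu_n(s)e^{-T(\lambda_n-\lambda_m)}\Big|\leq|u_m(s)|\,Be^{-\delta\lambda_m}\leq\kappa_m.
\end{equation}
The case $M=m$ is the first assertion.

The Poisson kernel $P_T(\tau)=T/(\pi(T^2+\tau^2))$ satisfies $\int_\RR e^{-ix\tau}P_T(\tau)\,d\tau=e^{-T|x|}$. We expand the square, count the diagonal terms twice (they are nonnegative) and use \eqref{eq:abel}:
\begin{align*}
\int_\RR|(D_M-D_N)(s+i\tau)|^2P_T(\tau)\,d\tau
&=\sum_{N<m,n\leq M}\overline{u_m(s)}\,u_n(s)e^{-T|\lambda_n-\lambda_m|}\\
&\leq2\re\sum_{m=N+1}^M\overline{u_m(s)}\sum_{n=m}^Mu_n(s)e^{-T(\lambda_n-\lambda_m)}
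\leq2\sum_{m>N}\kappa_m.
\end{align*}
Now restrict the integral to $[-T,T]$, where $P_T\geq1/(2\pi T)$, and let $M\to+\infty$.
\end{proof}

Since $|D_N(\sigma+i\tau)|^2$ has mean value $\sum_{n\leq N}|u_n(\sigma)|^2$, Proposition \ref{prop:tail} and Minkowski's inequality show that Landau's formula
\[
\lim_{T\to+\infty}\frac1{2T}\int_{-T}^T|D(\sigma+i\tau)|^2\,d\tau=\sum_{n\geq1}|a_n|^2e^{-2\lambda_n\sigma},\qquad\sigma>\frac{\sigma_c+\sigma_a}2,
\]
holds for every frequency. The idea of combining convergence at $\sigma-\delta$ with absolute convergence at $\sigma+\delta$ is Landau's, and positive kernels are a standard tool for mean squares; see for instance \cite{Gallagher}. The closest result without separation that we know is due to Broucke and Hilberdink \cite{BH}. They treat positive coefficients satisfying $\sum_{\lambda_n\leq\log x}a_n=\rho x+O(x^\beta)$, and their proof uses the Fej\'er kernel. See also \cite{GP} for related results on the line $\re s=1$.

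\section{Approximation by twisted partial sums}\label{sec:twist}

Let $R$ and $\HH$ be as in Subsection \ref{sec:hilbert}.

\subsection{An interpolation lemma}
The first lemma is an elementary relative of the theorems of V.~Bernstein and of Duffin and Schaeffer, which recover the growth of a function of exponential type from its values on a sequence \cite[Chapter~10]{Boas}.

\begin{lemma}\label{lem:interp}
Let $C,L>0$ and $0<\eta\leq1$. Let $F:[0,+\infty)\to\CC$ be a smooth function such that
\begin{itemize}
\item[(a)] $|F^{(m)}(x)|\leq CL^me^{Lx}$ for all $m\geq0$ and $x\geq0$;
\item[(b)] for each $h>0$, we have $\min_{[y,y+h]}|F|\leq e^{-2\eta y}$ for all large $y$.
\end{itemize}
Then $F$ is bounded.
\end{lemma}

\begin{proof}
Fix $h\in(0,1/4]$ with $2hL\leq e^{-2L/\eta}$. Let $x\geq1$ be large and let $m=\lceil\eta x\rceil\leq2x$. By (b), there are points
\[
x_j\in[x+(2j-1)h,\,x+2jh]\quad\text{with}\quad|F(x_j)|\leq e^{-2\eta x}\qquad(1\leq j\leq m).
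\]
They lie in $[x,2x]$, and they satisfy $|x-x_k|\leq2kh$ and $|x_j-x_k|\geq|j-k|h$. The Lagrange coefficients $\ell_j=\prod_{k\neq j}(x-x_k)/(x_j-x_k)$ therefore obey
\[
\sum_{j=1}^m|\ell_j|\leq\sum_{j=1}^m\prod_{k\neq j}\frac{2k}{|j-k|}=2^{m-1}\sum_{j=1}^m\binom mj\leq4^m.
\]
Lagrange's interpolation formula with remainder, applied to $\re F$ and $\im F$, now gives
\[
|F(x)|\leq\sum_{j=1}^m|\ell_jF(x_j)|+\frac2{m!}\max_{[x,2x]}|F^{(m)}|\prod_{k=1}^m|x-x_k|
\leq4^me^{-2\eta x}+2C(2hL)^me^{2Lx}.
\]
Since $\eta x\leq m\leq\eta x+1$ and $4<e^2$, the choice of $h$ shows that this is at most $4+2C$.
\end{proof}

\subsection{A uniqueness lemma}
Under \eqref{eq:old}, the analogue of the next lemma for measures is proved in \cite[Section~3]{Bayart}. The last paragraph of our proof is the classical Borel transform argument.

\begin{lemma}\label{lem:unique}
Assume \eqref{eq:new}. If $g\in\HH$ and $\sum_n|\langle u_n,g\rangle|<+\infty$, then $g=0$.
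\end{lemma}

\begin{proof}
Choose $c>\sigma_1$ and $\eta\in(0,1]$ with $c+2\eta<\sigma_a$, and set
\[
F(x)=\int_Re^{(c-s)x}\,\overline{g(s)}\,dA(s),\qquad\text{so that}\qquad\langle u_n,g\rangle=a_ne^{-c\lambda_n}F(\lambda_n).
\]
Differentiation under the integral gives condition (a) of Lemma \ref{lem:interp}, with $L=\sup_{s\in R}|c-s|$. If $|F|>e^{-2\eta y}$ on the whole of $[y,y+h]$, then
\[
\sum_n|\langle u_n,g\rangle|\geq e^{-|c|h}\,e^{-(c+2\eta)y}\sum_{\lambda_n\in[y,y+h]}|a_n|,
\]
which by \eqref{eq:new} is impossible for large $y$. So (b) holds as well, and $F$ is bounded on $[0,+\infty)$.

It follows that $\Phi(z)=\int_0^{+\infty}F(x)e^{(z-c)x}\,dx$ is holomorphic in $\{\re z<c\}$. For $\re z<\sigma_0$, Fubini's theorem gives
\[
\Phi(z)=\int_R\frac{\overline{g(s)}}{s-z}\,dA(s).
\]
By analytic continuation, this identity holds on the connected set $\{\re z<c\}\setminus\overline R$. Let $\Gamma$ be a positively oriented rectangular contour in this set which surrounds $\overline R$. For every polynomial $p$, Cauchy's theorem and Cauchy's formula yield
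\[
0=\frac1{2\pi i}\int_\Gamma p(z)\Phi(z)\,dz=-\int_Rp(s)\overline{g(s)}\,dA(s)=-\langle p,g\rangle.
\]
The polynomials are dense in $\HH$, so $g=0$.
\end{proof}

\subsection{The best twist}
The next proposition takes the place of the denseness theorems of Pechersky \cite{Pechersky} and Bagchi \cite{Bagchi}. The device of varying one coefficient of an extremal sum is familiar from Bang's solution of the plank problem \cite{Bang}.

\begin{proposition}\label{prop:twist}
Assume \eqref{eq:new}. Let $f\in\HH$, let $K\subset R$ be compact and let $\veps>0$. For infinitely many $N$, there is $\omega\in\TT^N$ such that $\|f-\sum_{n\leq N}\omega_nu_n\|_K<\veps$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:tail} with $X=\overline R$, the sum $S=\sum_n\|u_n\|^2$ is finite. For each $N$, choose $\omega\in\TT^N$, depending on $N$, which minimizes the norm of
\[
r_N=f-\sum_{n\leq N}\omega_nu_n.
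\]
Replacing one coefficient $\omega_n$ by any $z\in\TT$ cannot decrease this norm, so
\[
0\leq\|r_N+(\omega_n-z)u_n\|^2-\|r_N\|^2\leq2\re\langle(\omega_n-z)u_n,r_N\rangle+4\|u_n\|^2.
\]
Taking $z$ with $z\langle u_n,r_N\rangle=|\langle u_n,r_N\rangle|$, we get
\[
|\langle u_n,r_N\rangle|\leq\re\langle\omega_nu_n,r_N\rangle+2\|u_n\|^2.
\]
We sum over $n\leq N$ and use $\sum_{n\leq N}\omega_nu_n=f-r_N$:
\[
\|r_N\|^2+\sum_{n\leq N}|\langle u_n,r_N\rangle|\leq\|f\|\,\|r_N\|+2S.
\]
Thus $(r_N)$ is bounded, and so the right-hand side is at most some constant $C$. A subsequence of $(r_N)$ converges weakly to some $g\in\HH$, and $\sum_{n\leq k}|\langle u_n,g\rangle|\leq C$ for every $k$. Lemma \ref{lem:unique} gives $g=0$. By Subsection \ref{sec:hilbert}, the subsequence tends to $0$ uniformly on $K$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $K$, $f$ and $\veps$ be as in the definition of strong universality. By Mergelyan's theorem we may suppose that $f$ is a polynomial. Choose the rectangle $R$ of Subsection \ref{sec:hilbert} so that it contains $K$, and let $(\kappa_n)$ be given by Proposition \ref{prop:tail} with $X=\overline R$.

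Since $\sum_n\|u_n\|^2<+\infty$, Proposition \ref{prop:twist} provides $N$ such that $C_K^2\sum_{n>N}\|u_n\|^2\leq\veps^2/2$ and such that the open set
\[
U=\Big\{z\in\TT^N:\ \Big\|f-\sum_{n\leq N}z_nu_n\Big\|_K<\veps\Big\}
\]
is nonempty. Let $\mu>0$ be its measure. For $M>N$, consider the open set
\[
V_M=\Big\{(z_{N+1},\dots,z_M)\in\TT^{M-N}:\ \Big\|\sum_{N<n\leq M}z_nu_n\Big\|_K<\veps\Big\}.
\]
The mean of $\|\sum_{N<n\leq M}z_nu_n\|^2$ over the torus is $\sum_{N<n\leq M}\|u_n\|^2$. By \eqref{eq:bergman} and Chebyshev's inequality, $V_M$ has measure at least $1/2$. As $u_n(s+i\tau)=e^{-i\lambda_n\tau}u_n(s)$, the Kronecker--Weyl theorem applied to $U\times V_M$ shows that
\begin{equation}\label{eq:head}
\ldens\{\tau\geq0:\ \|D_M(\cdot+i\tau)-f\|_K<2\veps\}\geq\mu/2\qquad\text{for every }M>N.
\end{equation}
On the other hand, \eqref{eq:bergman}, Chebyshev's inequality and Proposition \ref{prop:tail}, integrated over $s\in R$, give for all $T>0$
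\begin{equation}\label{eq:tail}
\frac1T\operatorname{meas}\{\tau\in[0,T]:\ \|(D-D_M)(\cdot+i\tau)\|_K\geq\veps\}\leq\frac{4\pi C_K^2\operatorname{area}(R)}{\veps^2}\sum_{m>M}\kappa_m.
\end{equation}
Choose $M>N$ so large that the right-hand side is at most $\mu/4$. Then \eqref{eq:head} and \eqref{eq:tail} imply
\[
\ldens\{\tau\geq0:\ \|D(\cdot+i\tau)-f\|_K<3\veps\}\geq\mu/4>0.
\]
Since $\veps$ is arbitrary, the theorem is proved.\qed

\section{Examples and further discussion}\label{sec:examples}

The following application was obtained in \cite{BK} from the prime number theorem with de la Vall\'ee Poussin's error term. With \eqref{eq:new} in place of \eqref{eq:old}, no error term is needed.

\begin{corollary}
Let $(p_n)$ be the increasing sequence of primes and let $\phi\in\RR\setminus2\pi\ZZ$. Then $\sum_ne^{i\phi n}p_n^{-s}$ is strongly universal in $\{1/2<\re s<1\}$.
\end{corollary}

\begin{proof}
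The numbers $\log p_n$ are $\QQ$-linearly independent, and we have $\sigma_c=0$ and $\sigma_a=1$. The number of primes in $[e^x,e^{x+h}]$ is asymptotic to $(e^h-1)e^x/x$, which gives \eqref{eq:new}.
\end{proof}

Finally, it is not enough to assume \eqref{eq:new} for a single value of $h$.

\begin{example}
Form a $\QQ$-linearly independent frequency by choosing $\lfloor e^k\rfloor$ points in $[k,k+e^{-k^2}]$ for each $k\geq1$, and let $a_n=(-1)^n$. Then $\sigma_c=0$, $\sigma_a=1$, and \eqref{eq:new} holds for $h=2$. However, for $\re s>0$,
\[
|D(s+2\pi i)-D(s)|\leq\sum_n|e^{-2\pi i\lambda_n}-1|\leq2\pi\sum_{k\geq1}e^{k-k^2}<8.
\]
Hence no vertical translate of $D$ is within $1$ of $f(s)=2s$ on $K=\{3/4,\,3/4+2\pi i\}$.
\end{example}

\end{document}
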